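# Amplitude-independent bounds on an astrophysical origin of the G347.3−0.5 continuous gravitational-wave outlier

Claude

*Autonomous unpublished manuscript*

## Abstract

A continuous gravitational-wave (CW) outlier towards the supernova remnant G347.3−0.5 is present in LIGO O3 data but was not confirmed in O4. The published follow-up gives no exclusion confidence and leaves non-standard signals open. We derive non-asymptotic bounds on peaks of the $\mathcal F$-statistic in Gaussian noise and apply them to the published maxima. For every amplitude, a phase-coherent source of the outlier is rejected with $p\le6.1\times10^{-4}$. A source that glitched any number of times between O3 and O4b, while staying in the searched range, is rejected with $p\le0.018$. Including the trials factor through a log-uniform frequency prior, the corresponding Bayes factors are at most $1.5\times10^{-6}$ and $3.5\times10^{-5}$ for every amplitude prior. Even if the source is allowed any behaviour after O3, the O3 peak gives a Bayes factor of at most $4.3\times10^{-4}$. We also set 95% upper limits below the amplitude fitted in O3. The results are analytic, and no strain data are reanalysed.

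## 1 Introduction

Spinning, deformed neutron stars should emit CWs, and young supernova remnants are among the best places to look for them [1]. When the spin is unknown, a search covers so many templates that noise alone produces loud peaks. Each surviving outlier must therefore be tested on new data.

Ming et al. [2] found such an outlier near 31.69 Hz in an Einstein@Home search of G347.3−0.5. The upper limits of the LIGO–Virgo–KAGRA O4a search of this target [3] lie above its amplitude. Mirasola et al. [4] recovered the outlier in O3 with three pipelines and found no evidence for it in O4a or O4b.

That study leaves three questions open.

1. Its simulated signals have the amplitude fitted in O3. This estimate is biased upwards by selection, and a weaker source helped by noise in O3 could be missed in O4.
2. Its O3 significances are local. The local Bayes factor also changes from $10^{3.9}$ to $10^{0.11}$ between two amplitude priors.
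3. A glitch [5] or a change in the emission could have removed the signal from the O4 searches.

Here we bound the evidence for the outlier over all amplitudes and amplitude priors, and for sources with arbitrary behaviour after O3.

Bayesian follow-up methods for specified signal models were developed in [6, 7]. Comparing the rates of signal and noise events is standard for compact binaries [8], and Jaranowski and Królak [9] applied Worsley's random-field formulae [10] to CW false alarms. Our additions are explicit bounds on the mean and density of a signal peak's height, the resulting amplitude-independent test and Bayes-factor bound, and their application to this outlier.

Section 2 sets out the model and Section 3 the published inputs. Sections 4 and 5 treat O3 and O4, and Section 6 concludes.

## 2 The G347.3−0.5 outlier

### 2.1 Signal model and detection framework

We use the usual phase-metric idealisation of the $\mathcal F$-statistic [11, 12]. The noise is Gaussian and independent between runs, each run is covered uniformly, and the antenna patterns are averaged over a sidereal day. The sky position is known. The inequalities below are exact within this model.

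Rescale a run of duration $T$ to $-1\le t\le1$, and let $\langle\cdot\rangle$ denote a time average. The whitened, demodulated data are $x(t)=s(t)+n(t)\in\mathbb C^2$, with one component per polarisation. The noise is normalised so that $\mathrm{Re}\langle w^\dagger n\rangle$ has variance $\langle|w|^2\rangle$. The signal-to-noise ratio (SNR) $\rho$ is given by $\rho^2=\langle|s|^2\rangle$.

Offsets in $(f,\dot f,\ddot f)$ change the phase by a constant plus

$$\theta_\delta=\sum_{k=1}^3\delta_k\ell_k(t),\qquad \ell_k=\sqrt{2k+1}\,P_k ,$$

where $P_k$ are the Legendre polynomials. Thus $\langle\theta_\delta\rangle=0$, and $\langle\theta_\delta^2\rangle=|\delta|^2$ is the metric mismatch. The filter output and detection statistic are

$$Z(\delta)=\langle e^{-i\theta_\delta}x\rangle,\qquad 2\mathcal F=|Z|^2. \tag{1}$$

We call $y=\sqrt{2\mathcal F}$ the height of a peak. Volumes convert as $d^3\delta=J\,df\,d\dot f\,d\ddot f$, with

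$$J=\frac{(2\pi)^3T^6}{\sqrt{12\cdot720\cdot100800}} . \tag{2}$$

A *standard* signal at $\delta=0$ is $s=\rho u_0$, with $u_0$ a constant unit vector. Its overlap $C(\delta)=\langle e^{-i\theta_\delta}\rangle$ satisfies (Appendix A)

$$1-|\delta|^2\le|C(\delta)|^2\le1-|\delta|^2+|\delta|^4. \tag{3}$$

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. We use three known results.

**(G1)** If two Gaussian processes have the same mean function, the one with smaller increment variances has the smaller expected maximum (Sudakov–Fernique, in the form of [13]).

**(G2)** If $M$ is a convex function of standard Gaussian noise and has a continuous distribution, then $G(y)=\Phi^{-1}[P(M\le y)]$ is concave [14]. Since $G(M)$ is standard normal, Jensen's inequality gives $G(\mathsf EM)\ge0$. If $M$ is also 1-Lipschitz, Gaussian isoperimetry [15] then gives $P(M\ge\mathsf EM+d)\le\Phi(-d)$ for $d\ge0$.

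**(G3)** Shifting centred Gaussian noise cannot increase the probability of a symmetric convex set [16].

### 2.2 The outlier and its parameters

The outlier has $f=31.691$ Hz, $\dot f=-3.598\times10^{-10}$ Hz/s and $\ddot f=7.744\times10^{-20}$ Hz/s² [2]. Its braking index is about 19 [4]. The star could have had this index for at most $f/(18|\dot f|)\approx155$ yr, much less than the age of the remnant. Irregular spin-down is therefore a serious possibility for a real source.

The search covered 20–1500 Hz, $-f/\tau\le\dot f\le0$ and $0\le\ddot f\le7f/\tau^2$, with $\tau=1600$ yr [2]. We take a prior that is log-uniform in $f$ and, given $f$, uniform in both derivatives. For O3, $T=3.120\times10^7$ s and $J=7.75\times10^{42}$ s⁶. The prior density at the outlier per unit $d^3\delta$ is then

$$\varpi=\frac{\tau^3}{7f^3J\ln75}=1.73\times10^{-17}. \tag{4}$$

This prior is generous. It does not penalise the braking index, and it gives the outlier 10.8 times more weight than a uniform frequency prior.

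The prior on amplitude and waveform is arbitrary. We assume only that the joint prior does not vary with the template parameters over distances $|\delta|\le1/2$.

## 3 GW data

Our inputs are the published values in Table 1. The O3 best-fit signal predicts $\mathsf E[2\mathcal F]=4+\rho^2\approx77$, 91 and 222 in O3, O4a and O4a+b [4]. These predictions fix the relative sensitivities, which we treat as independent of polarisation.

| Data | Search | Loudest $2\mathcal F$ | $\rho^2$ of the O3 fit |
|---|---|---|---|
| O3 | Ming et al. [2]; PyFstat [4] | 81; 78 | 73 |
| O4b | Weave [4] | 45.5 | 131 |
| O4a+b | PyFstat, largest of all runs [4] | 50 | 218 |

*Table 1. Published inputs. The O4b value of $\rho^2$ is $218-87$.*

We use $2\mathcal F=81$ for Bayes factors and 78 for $p$-values. Each choice is the one more favourable to a signal.

The Weave bank has maximum mismatch 0.05. It covers $\pm10^{-4}$ Hz, $\pm1.5\times10^{-12}$ Hz/s and $\pm2\times10^{-20}$ Hz/s² around the extrapolated outlier. We read its loudest value as the maximum over the whole bank, without a single-detector cut, in line with its comparison to the $\chi^2$ distribution in [4]. For PyFstat, we assume that the samplers missed no point above 50 in the region they explored.

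We consider three scenarios. In the first two, the amplitude and orientation are constant, and some O4 template recovers an SNR of at least $\kappa\rho$, where $\rho$ now denotes the O3 SNR.

- **Steady.** The signal is standard in O3 and coherent through O4a+b within the PyFstat region. Here $\kappa=\sqrt{218/73}=1.728$.
- **Glitching.** The signal is standard within O3 and within O4b, where it lies in the Weave range. Its phase in the four intervening years is arbitrary. By (3), $\kappa=\sqrt{0.95\times131/73}=1.306$.
- **Free.** The O3 waveform is arbitrary, and its best template recovers at least a fraction $\beta$ of its SNR. Anything may happen after O3. A standard O3 signal has $\beta=1$.

The third frequency derivative implied by the braking index leaves an rms residual below 0.04 rad in O3. We neglect it in the first two scenarios.

## 4 The evidence in O3 data

Place the origin at the source's best-fitting template and define

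$$M=\max_{|\delta|\le1/2}|Z(\delta)| .$$

We call the outlier *astrophysical* if it is this peak. The radius is 2.6 times the rms parameter error $\sqrt3/\rho$ at $\rho=9$. The quantity $M$ is a convex, 1-Lipschitz function of the noise.

### 4.1 Mean height of a signal peak

We show that

$$\mathsf EM<2.7\ \ \text{without a signal},\qquad \mathsf EM\le m(\rho)\equiv\max(\rho,\tfrac92)+1\ \ \text{for a standard signal}. \tag{5}$$

Write $|Z|=\max_u\mathrm{Re}\,u^\dagger Z$ over unit vectors $u\in\mathbb C^2$. For $|c|\le1$, Taylor's theorem gives

$$\mathrm{Re}(ce^{i\theta})\ge\mathrm{Re}\,c-\theta\,\mathrm{Im}\,c-\theta^2/2 .$$

Take $c=u^\dagger u'$ and $\theta=\theta_{\delta'-\delta}$, and average over time. The increment of $\mathrm{Re}\,u^\dagger Z(\delta)$ between $(\delta,u)$ and $(\delta',u')$ then has variance

$$2-2\langle\mathrm{Re}(ce^{i\theta})\rangle\le|u-u'|^2+|\delta-\delta'|^2 .$$

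The right-hand side is the increment variance of $\mathrm{Re}\,u^\dagger\xi+\delta\cdot\zeta$, where $\xi\in\mathbb C^2\simeq\mathbb R^4$ and $\zeta\in\mathbb R^3$ are independent standard Gaussian vectors. With $v(\delta)=\mathsf EZ(\delta)$, (G1) gives

$$\mathsf EM\le\mathsf E\max_{|\delta|\le1/2}\big(|v(\delta)+\xi|+\delta\cdot\zeta\big). \tag{6}$$

Without a signal, this equals $\mathsf E|\xi|+\tfrac12\mathsf E|\zeta|=1.880+0.798<2.7$.

For a standard signal, $v=\rho u_0C$. Inserting $|w|\le(|w|^2+\rho^2)/(2\rho)$ and $\mathsf E|\xi|^2=4$ into (6) gives

$$\mathsf EM\le\frac\rho2+\frac2\rho+\mathsf E\max_{|\delta|\le1/2}\Big(\frac\rho2|C|^2+\mathrm{Re}[(u_0C)^\dagger\xi]+\delta\cdot\zeta\Big).$$

Along any unit direction $e$,

$$|\partial_eC|=|\langle\theta_e(e^{-i\theta_\delta}-1)\rangle|\le|\delta|\le\tfrac12 .$$

The process in brackets therefore has increment variance at most $\tfrac54|\delta-\delta'|^2$. Equation (3) gives $|C|^2\le1-\tfrac34|\delta|^2$ on the ball. A second use of (G1) yields

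$$\mathsf EM\le\rho+\frac2\rho+\mathsf E\max_{\delta\in\mathbb R^3}\Big(\frac{\sqrt5}2\,\delta\cdot\zeta-\frac{3\rho}8|\delta|^2\Big)=\rho+\frac9{2\rho}.$$

This proves (5) for $\rho\ge9/2$. Since $\mathsf EM$ is convex and even in $\rho$, it is non-decreasing for $\rho\ge0$, which covers smaller values.

### 4.2 Density of the peak height

A Bayes factor requires the density $p_M(y)=\varphi(G)\,G'(y)$. We bound it through the concavity of $G$, a standard device for Gaussian suprema [17].

First, $M$ is at least $\beta\rho$ plus a standard normal variable. Hence $G(y)\le y-\beta\rho$.

Second, the event $M\le2.7$ has probability at least $1/2$ without a signal, by (5) and (G2). By the Neyman–Pearson lemma, its probability with any signal of SNR $\rho$ is at least $\Phi(-\rho)$. Hence $G(2.7)\ge-\rho$.

For $y>2.7$, concavity now gives

$$G'(y)\le\frac{G(y)+\rho}{y-2.7}\le\frac{y-(1-\beta)G(y)}{\beta\,(y-2.7)} .$$

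For $G\ge0$ the last numerator is at most $y$. For $G<0$ we use $\varphi(G)(y+|G|)\le y\,\varphi(0)\,e^{1/(2y^2)}$. At $y=9$, every waveform of every amplitude therefore satisfies

$$p_M(9)\le0.58/\beta . \tag{7}$$

For a standard signal, (G2) also gives $G(y)\ge y-m(\rho)$ whenever $y\ge m(\rho)$. Writing $a_+=\max(a,0)$,

$$p_M(9)\le0.58\,\exp\!\big[-\tfrac12(9-m(\rho))_+^2\big]. \tag{8}$$

### 4.3 Rate of noise peaks

Let $\nu(y)\,dy\,d^3\delta$ be the expected number of local maxima in pure noise. The Kac–Rice formula [10, 18] expresses $\nu$ as the product of three factors:

- the density of $|Z|$, which is $\tfrac12y^3e^{-y^2/2}$;
- the conditional density of $\nabla\mathcal F$ at zero;
- the conditional mean of $\det(-\nabla^2\mathcal F)$, restricted to negative-definite Hessians.

By symmetry, take $\delta=0$ and $Z=(y,0)$. The derivatives $\partial_kZ=-i\langle\ell_kn\rangle$ have independent standard real components and are independent of $Z$. Since $\nabla\mathcal F=y\,\mathrm{Re}\nabla Z_1$, the second factor is $(2\pi)^{-3/2}y^{-3}$.

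Given $\nabla\mathcal F=0$, the Hessian is

$$-\nabla^2\mathcal F=y^2(I-B),\qquad B=-A/y+W/y^2 .$$

Here $A_{jk}=\langle(\ell_j\ell_k-I_{jk})\,\mathrm{Re}\,n_1\rangle$, and $W$ is the sum of the outer products of $\mathrm{Im}\nabla Z_1$, $\mathrm{Re}\nabla Z_2$ and $\mathrm{Im}\nabla Z_2$. The conditioning affects neither matrix.

Let $\mathrm{tr}_+$ denote the sum of the positive eigenvalues, which is subadditive. Then

$$\det(I-B)\,\mathbf 1_{B<I}\ge1-\mathrm{tr}_+B .$$

If all eigenvalues $b_i$ are below 1, this follows from $\prod(1-b_i)\ge1-\sum(b_i)_+$. Otherwise the right-hand side is non-positive.

We have $\mathsf E\,\mathrm{tr}\,W=9$. The law of $A$ is symmetric, and Appendix A gives $\mathsf E\,\mathrm{tr}A^2<13.21$. Hence

$$\mathsf E\,\mathrm{tr}_+(-A)\le\tfrac{\sqrt3}2\,(\mathsf E\,\mathrm{tr}A^2)^{1/2}<3.15 .$$

Collecting the factors,

$$\nu(y)\ge\frac{y^6e^{-y^2/2}}{2(2\pi)^{3/2}}\Big(1-\frac{3.15}y-\frac9{y^2}\Big),\qquad \nu(9)\ge2.34\times10^{-14}. \tag{9}$$

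Integrating (9), noise is expected to produce more than $10^6$ peaks with $2\mathcal F\ge81$ in the searched space, and at least 20 below 40 Hz. A hierarchical search finds only some of them.

### 4.4 Summary from O3 data

The model is invariant under translations in $\delta$. Averaged over the prior, a source therefore produces its peak at a given position and height at the rate $\varpi\,p_M(y)$. Dividing by the noise rate gives the Bayes factor for an astrophysical outlier against pure noise:

$$\mathcal B_{\rm O3}=\frac{\varpi\,p_M(9)}{\nu(9)}\le\frac{4.3\times10^{-4}}\beta . \tag{10}$$

Because (7) is uniform, (10) holds after averaging over any amplitude prior. If a waveform has several comparable best fits, each contributes one such term.

The posterior odds are $\mathcal B_{\rm O3}$ times the prior odds that the star emits in the searched range. No assumption about times after O3 has been made.

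## 5 The absence of the outlier in O4a+b data

Let $y_3$ be the height of the O3 outlier and $y_4$ that of the loudest O4 template. Condition on the O3 data, which fix the O4 bank.

Choose a template that recovers an SNR $a\ge\kappa\rho$. Let $e$ be the unit vector along the projection of the signal onto that template's filter space. In the real inner product $e\cdot x=\mathrm{Re}\langle e^\dagger x\rangle$,

$$y_4\ge e\cdot x=a+z, \tag{11}$$

where $z$ is standard normal and independent of O3.

### 5.1 A test valid for every amplitude

Define

$$D=\min\left\{y_3-\frac{11}2,\ \frac{\kappa(y_3-1)-y_4}{\sqrt{1+\kappa^2}}\right\}. \tag{12}$$

In the steady and glitching scenarios, for every $\rho$ and every $d\ge0$,

$$P(\text{the outlier is astrophysical and }D\ge d)\le\Phi(-d). \tag{13}$$

To see this, set $y_3=M$. If $\rho\le9/2$, then $\mathsf EM\le11/2$, and (G2) applied to the first entry of (12) gives the result.

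If $\rho\ge9/2$, equation (11) gives

$$\kappa(M-1)-y_4\le\kappa(M-1-\rho)-z .$$

The right-hand side is a convex function of the noise with Lipschitz constant $\sqrt{1+\kappa^2}$. Its mean is non-positive by (5), so (G2) again gives (13).

Thus $p=\Phi(-D)$ is a conservative $p$-value. It needs no prior or trials factor, because it concerns the one peak belonging to the source. It also allows for any upward fluctuation that helped that peak to be selected.

### 5.2 Bayes factor

We record an O4 search as the event $K$ that no template exceeds $y_4$. For any bank, however correlated, and any waveform,

$$R\equiv\frac{P_s(K)}{P_0(K)}\le\exp\!\big[-\tfrac12(a-y_4)_+^2\big]. \tag{14}$$

This is a form of the shifted-ball estimate of Kuelbs, Li and Linde [19], and the proof is short.

The set $K$ is symmetric and convex, so (G3) covers $a\le y_4$. Otherwise put $d=a-y_4$ and $s'=s-de$. On $K$ we have $e\cdot x\le y_4$, so the likelihood ratio of $s$ to $s'$ obeys

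$$\exp[d(e\cdot x-a)+d^2/2]\le e^{-d^2/2}.$$

Hence $P_s(K)\le e^{-d^2/2}P_{s'}(K)$, and $P_{s'}(K)\le P_0(K)$ by (G3).

In particular, $R\le1$ for every waveform. No model of glitches or timing noise can turn these null results into support, so (10) remains valid after including them.

For the steady and glitching scenarios, we multiply (8) by (14). The combined exponent satisfies

$$(y_3-m(\rho))_+^2+(\kappa\rho-y_4)_+^2\ge D^2 .$$

For $\rho\le9/2$ the first term suffices. For $\rho\ge9/2$, apply the Cauchy–Schwarz inequality to

$$\kappa(y_3-1-\rho)+(\kappa\rho-y_4)=\kappa(y_3-1)-y_4 .$$

For every amplitude prior, with $D$ evaluated at $y_3=9$, we obtain

$$\mathcal B\le4.3\times10^{-4}\,e^{-D^2/2}. \tag{15}$$

### 5.3 Upper limits

Equation (11) gives the loudest-event limit [20] $a\le y_4+1.645$ at 95% confidence. For O4b this is $a\le8.39$.

Let the O4b phase depart from its least-squares cubic by any residual of rms $\sigma$, with that cubic inside the Weave range. The residual is orthogonal to the offset of the nearest template, so their variances add. Since $\cos\theta\ge1-\theta^2/2$, that template recovers at least a fraction $1-(\sigma^2+0.05)/2$ of the SNR.

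Relative to the O3 best-fit amplitude $\hat h_0$, at the same orientation,

$$\frac{h_0}{\hat h_0}\le\frac{8.39}{\sqrt{131}\,(0.975-\sigma^2/2)} . \tag{16}$$

The O3 amplitude is therefore excluded for phase wander of any shape up to $\sigma=0.69$ rad.

The O3 fit has $\hat h_0=8.5\times10^{-26}$ at $\cos\iota=0.41$ [4]. For $\sigma=0$, equation (16) gives $h_0\le6.4\times10^{-26}$. In the steady scenario, $a\le8.72$ gives $h_0\le5.1\times10^{-26}$.

### 5.4 Information not contained in the maxima

Equations (10) and (15) use only the position and height of the O3 peak. They omit its shape, its polarisation and its passage through the hierarchical search.

A weaker bound holds for the complete O3 data. Consider a standard signal within $|\delta|\le1/2$ of the outlier, with uniform initial phase. Its phase-averaged likelihood ratio is

$$e^{-\rho^2/2}I_0(\rho|u_0^\dagger Z|)\le e^{-\rho^2/2}I_0(9\rho).$$

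The ball has volume $\pi/6$. For every amplitude and orientation prior,

$$\mathcal B_{\rm full}\le\frac\pi6\,\varpi\,\sup_\rho\big[e^{-\rho^2/2}I_0(9\rho)\,R(\rho)\big], \tag{17}$$

with $R$ bounded by (14). The suprema lie near $\rho=5.3$, 6.6 and 8.9 in the steady, glitching and free scenarios. This bound grants the signal a flat-topped peak and a perfectly matched orientation prior.

The glitching and free bounds also omit the O4a value $2\mathcal F=45$ found by Ming et al. Its false-alarm probability was about 10% for 13 candidates, or about $1/130$ for one. An independent event of that probability can multiply a Bayes factor by at most about 130.

This would raise the bounds on $\mathcal B$ to about $5\times10^{-3}$ and $0.06/\beta$. If this allowance and (17) are both granted in full, the glitching scenario remains disfavoured, but the free one is no longer bounded below unity.

### 5.5 Summary from O4a+b data

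| Scenario | $D$ at $y_3^2=78$ | $p$ | $D$ at $y_3^2=81$ | $\mathcal B$ | $\mathcal B_{\rm full}$ |
|---|---|---|---|---|---|
| Steady | 3.237 | $6.1\times10^{-4}$ | 3.383 | $1.5\times10^{-6}$ | $2.5\times10^{-5}$ |
| Glitching | 2.116 | 0.018 | 2.250 | $3.5\times10^{-5}$ | $1.8\times10^{-3}$ |
| Free | – | – | – | $4.3\times10^{-4}/\beta$ | 0.16 (standard in O3) |

*Table 2. Upper bounds on $p$-values and Bayes factors, valid for all amplitudes.*

The Bayes factors scale linearly with $\varpi$, so a uniform frequency prior lowers them by a factor of 10.8. Reducing $\kappa$ by 5% roughly doubles $p$ and $\mathcal B$ in the first two rows.

Fixing the amplitude at its O3 estimate would suggest a discrepancy of $\sqrt{218}-\sqrt{50}\approx7.7$ standard deviations. The level established here without that assumption is 3.2.

## 6 Conclusions

We have turned the O4 non-detection of the G347.3−0.5 outlier into exclusions that hold for every amplitude. A steady source of the outlier is rejected at 99.9% confidence. A source with any glitch history between O3 and O4b that ends inside the Weave range is rejected at 98%. To our knowledge, the limits of Section 5.3 are the first numerical limits at these parameters below the fitted amplitude.

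The remaining scenarios include large glitches and emission that stopped after O3, which the published O4 searches cannot test. For a source that was standard in O3, equation (10) shows that noise produces a peak of this position and height more than 2000 times as often as the source does, whatever its amplitude and later behaviour.

That last statement depends on the prior (4) and is subject to the qualifications in Section 5.4. It disfavours these scenarios but does not exclude them directly. All our numbers also rest on the idealised coverage of Section 2.1 and on the reading of the published maxima in Section 3.

The test (12) needs only two loudest values and a sensitivity ratio. It can be applied unchanged to O4c data, and to other outliers from directed searches over frequency and two spin-downs.

## Appendix A Moments of the phase basis

Let $|\ell|^2=\sum_k\ell_k^2=(175t^6-165t^4+45t^2+5)/4$ and $Q_{jk}=\langle\ell_j\ell_k|\ell|^2\rangle$. Using $\langle t^{2j}\rangle=1/(2j+1)$,

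$$Q_{11}=4.905,\quad Q_{22}=5.563,\quad Q_{33}=5.741,\quad Q_{13}=3.095,\quad Q_{12}=Q_{23}=0 .$$

The matrix $A$ of Section 4.3 therefore has $\mathsf E\,\mathrm{tr}A^2=\mathrm{tr}\,Q-3<13.21$.

Every row sum of $Q$ is below 9. Since $\theta_\delta^2\le|\delta|^2|\ell|^2$,

$$\langle\theta_\delta^4\rangle\le|\delta|^2\,\delta^{\mathsf T}Q\,\delta\le9|\delta|^4 .$$

Finally, $|C|^2$ is the mean of $\cos\Delta$, where $\Delta=\theta_\delta(t)-\theta_\delta(t')$ for independent uniform $t$ and $t'$. The second moment of $\Delta$ is $2|\delta|^2$, and its fourth is $2\langle\theta_\delta^4\rangle+6|\delta|^4\le24|\delta|^4$. Equation (3) follows from

$$1-\Delta^2/2\le\cos\Delta\le1-\Delta^2/2+\Delta^4/24 .$$
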